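\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\begin{document}

\title{Differential constraints of arbitrary order for variable coefficient semilinear diffusion equations with an exponential source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact solutions of the equations $f(x)u_t=(g(x)u_x)_x+h(x)e^{mu}$ with analytic coefficients are studied via a mapping onto a simpler class.
It is proved that a solution satisfying an algebraic differential constraint of any positive order is invariant with respect to a regular reduction operator, unless it belongs to one of three explicit families.
The solutions of order one, which correspond to singular reduction operators, are listed completely.
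The list contains every nonstationary solution expressible by quadratures.
Two of its families depend on both variables but cannot be found with regular reduction operators.
\end{abstract}

\section{Introduction}

Exact solutions of a nonlinear partial differential equation are usually obtained by attaching a differential constraint to it.
In Lie's method the constraint is the invariant surface condition of a symmetry.
Bluman and Cole~\cite{BC} noticed that more general vector fields also give reductions.
Such fields are known as nonclassical symmetries, $Q$-conditional symmetries or \emph{reduction operators}.
Constraints of higher order lead to generalized conditional symmetries~\cite{FL,KP2}.

A reduction operator of an evolution equation is \emph{regular} if its coefficient of~$\partial_t$ is nonzero, and \emph{singular} otherwise.
Finding all singular operators, or all generalized conditional symmetries, is as hard as solving the equation itself~\cite{KP1,KP2,ZL}.
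These cases are therefore set aside as ``no-go'', and it remains unknown which exact solutions are lost.

We answer this question for algebraic constraints and the class
\begin{equation}\label{initial}
f(x)u_t=(g(x)u_x)_x+h(x)e^{mu},\qquad fghm\ne0 .
\end{equation}
For constant coefficients all regular reduction operators are equivalent to Lie symmetries~\cite{AHB,CM}.
Vaneeva, Popovych and Sophocleous~\cite{VPS} mapped class~\eqref{initial} onto the ``imaged'' class
\begin{equation}\label{imaged}
v_t=v_{xx}+F(x)v_x+\varepsilon e^v+H(x),\qquad \varepsilon=\pm1 .
\end{equation}
They found a family of regular reduction operators depending on an arbitrary function and integrated some of the reduced equations.
Later papers treat exponential diffusivities~\cite{VPS2} and give further reductions and solutions of related equations with variable coefficients~\cite{HN,Pol}.
In particular, \cite{Pol} contains solutions of diffusion-type equations that escape the nonclassical method.
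We know of no earlier result limiting what other constraints can give in class~\eqref{initial}.

Our main result is a converse of the construction in~\cite{VPS}, valid for all analytic $F$ and~$H$ and for constraints of every order.
Apart from three explicit families, the solutions obtainable from algebraic constraints are Lie-invariant or arise from the operators of~\cite{VPS}.

The proof studies singularities of solutions in the complex domain.
It uses Painlev\'e expansions with logarithms~\cite{KS,WTC} (see~\cite{FKW} for a nonlinear heat equation), places of differential function fields~\cite{Mat}, rescaling in the manner of Zalcman~\cite{Zal} and Nevanlinna's estimate of logarithmic derivatives~\cite{Lai}.
The use of branching as an obstruction to additional relations goes back to Kovalevskaya and Ziglin~\cite{Zig}.

The paper is arranged in the following way.
Section~\ref{S2} recalls what is needed from~\cite{VPS} and states the results.
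Auxiliary assertions are collected in section~\ref{S3}, and solutions of order one are classified in section~\ref{S4}.
In section~\ref{S5} we show that continuation of a solution in~$x$ can be stopped only by a logarithmic pole.
In section~\ref{S6} such a pole and a constraint are used to construct a reduction operator.
The proof is completed in section~\ref{S7}, which also contains applications.

\section{Imaged class and its solutions of finite order}\label{S2}

The mapping of~\eqref{initial} onto~\eqref{imaged} consists of a change of~$x$, possibly a change of sign of~$t$, and the addition of a function of~$x$ to~$mu$~\cite{VPS}.
Hence it suffices to study class~\eqref{imaged}, and the letters $f,g,h,m,u$ are free from now on.
All considerations are local and complex-analytic.
Real-analytic solutions are covered by complexification, with complex coefficients allowed in operators.

We put
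\[
\varepsilon e^v=-2y^{-2},\qquad V=\tfrac12H-F_x .
\]
Equation~\eqref{imaged} becomes
\begin{equation}\label{Y}
y_x^2-1=y\bigl(y_{xx}-y_t+Fy_x-\tfrac12Hy\bigr).
\end{equation}
By \cite[section~4]{VPS}, the regular reduction operators are, up to a multiplier, the operators $Q=\partial_t+b\partial_x-2b_x\partial_v$, where $b(t,x)$ satisfies
\begin{equation}\label{det}
\begin{split}
&E_1:=b_t-b_{xx}+2bb_x+(Fb)_x=0,\\
&E_2:=2Vb_x+V_xb-2(b+F)b_{xx}=0 .
\end{split}
\end{equation}
For any $b$ and any solution~$v$, the function $\phi=v_t+bv_x+2b_x$ obeys
\begin{equation}\label{phi}
\phi_t-\phi_{xx}-F\phi_x+2(y^{-2}+b_x)\phi=E_1v_x+2(E_{1,x}+E_2).
\end{equation}
Invariance means $\phi=0$, i.e., $y_t+by_x=b_xy$.
If $b=b(x)\ne0$, system~\eqref{det} integrates to the family of~\cite{VPS},
\begin{equation}\label{stat}
F=\frac{b_x+k_1-b^2}b,\qquad H=\frac2{b^2}\bigl(k_2+b_x(k_1-b^2)+bb_{xx}\bigr),
\end{equation}
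where $k_1$ and $k_2$ are constants.

Suppose that a solution of~\eqref{det} has $b_{xx}=0$.
Choose $\tilde x=\rho(t)x+X(t)$ with $Q\tilde x=0$, and set $\tilde t=\int\rho^2dt$, $\tilde y=\rho y$.
The equation keeps the form~\eqref{Y}, and $Q$ becomes a multiple of~$\partial_{\tilde t}$.
Since this is a reduction operator, the new $F$ and $H$ do not depend on~$\tilde t$.
Thus $Q$ is equivalent to a Lie symmetry and can be normalized to $b=0$ within the class.

Let $\K$ be any field of meromorphic functions of $(t,x)$ that contains $F$ and~$H$ and is closed under $\partial_t$ and~$\partial_x$.
It need not contain all constants.
Angle brackets denote the generated differential field.
The \emph{order} of a solution~$v$ over~$\K$ is the transcendence degree of $\K\langle e^v\rangle$ over~$\K$.
The equation expresses $t$-derivatives via $x$-derivatives.
So the order is the least~$d$ for which $w=e^v$ satisfies a nontrivial constraint
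\[
R(w,w_x,\dots,\partial_x^dw)=0,
\]
where $R$ is a polynomial over~$\K$.
The order is also finite if $v$ itself satisfies such a constraint.
Order zero must be excluded below, since every solution has order zero over the field that it generates.

\begin{theorem}\label{T1}
Up to a complex translation of~$x$, every solution of order one is presented in table~1.
\end{theorem}

\begin{center}\small\renewcommand{\arraystretch}{2.1}
\textbf{Table 1.} Solutions of order one in class~\eqref{imaged}.\\[1ex]
\begin{tabular}{|c|c|c|c|c|}\hline
N&$F$&$H$&$\varepsilon e^v$&$\theta_t$\\\hline
1&$\forall$&const&$\theta$&$\theta(\theta+H)$\\\hline
2&$\forall$&$2F_x+2\dfrac{\rho_x^2}{\rho^2}$&$-\dfrac{2\omega_x^2}{\sinh^2\omega}$, \ $-\dfrac{2\omega_x^2}{\omega^2}$&\\\hline
3&$\mu x$&$4\mu$&$-\dfrac{8\mu}{(\mu(x-\theta)^2-1)^2}$&$-\mu\theta$\\\hline
4&$\mu x-\dfrac7x$&$2\mu+\dfrac{32}{x^2}$&$-\dfrac{2\theta^3x^4}{(\theta x^2-4)^2}$&$2\theta(\mu-\theta)$\\\hline
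5&$\mu x+\dfrac1x$&$4\mu$&$\dfrac{128\mu^2\theta x^2}{((\mu x^2+\theta)^2+4\theta)^2}$&$-2\mu\theta$\\\hline
6&$k(T^{-1}-7T)$&$8k^2(4T^2-3)$&$-\dfrac{8k^2\theta(\theta-1)^2}{(\theta-T^2)^2}$&$8k^2\theta(1-\theta)$\\\hline
\end{tabular}\\[1ex]
\parbox{120mm}{Here $\theta=\theta(t)$ and $T=\tanh kx$; $k$, $\lambda$, $\mu$ are constants, $k\ne0$, and $\mu\ne0$ in cases 3 and~5.
In case~2, $\rho(x)\ne0$ solves $\rho_{xx}+(F\rho)_x=\lambda\rho$, and $\omega$ is a solution of $\omega_t=\omega_{xx}+F\omega_x$ with $\omega_x=e^{\lambda t}\rho$.}
\end{center}

\begin{theorem}\label{T2}
Let a solution~$v$ of an equation from class~\eqref{imaged} have finite positive order over some field~$\K$.
Then, on a subdomain, either $v$ belongs to case 1, 5 or~6 of table~1, or $v$ is invariant with respect to a regular reduction operator of the equation.
This operator is equivalent to a Lie symmetry or belongs to the family~\eqref{stat}.
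The solutions of cases 5 and~6 are not invariant with respect to any regular reduction operator.
\end{theorem}

\section{Auxiliary assertions}\label{S3}

\subsection{A linear system}

For a solution of~\eqref{Y} we put
\[
G=y^{-2}(2yy_{xx}-y_x^2+1),\qquad z=y_{xx}-Gy,\qquad K=\tfrac12(G_x-H_x)+FG .
\]
This definition and its derivative give
\begin{equation}\label{Lx}
y_x^2-2yz-Gy^2=1,\qquad y_{xx}=z+Gy,\qquad z_x=-\tfrac12G_xy .
\end{equation}
Equation~\eqref{Y} and its derivatives give
\begin{equation}\label{Lt}
\begin{split}
&y_t=-z+Fy_x-\tfrac12Hy,\qquad y_{tx}=Fz-Vy_x+Ky,\\
&z_t=(G+F_x-V)z+(K-FG-V_x)y_x+(K_x-G_t-\tfrac12FG_x+F_xG)y .
\end{split}
\end{equation}
Differentiate the first equation of~\eqref{Lx} with respect to~$t$ and replace the resulting term $V(y_x^2-2yz-Gy^2)$ by~$V$.
We get
\begin{equation}\label{Z}
z^2=V-V_xyy_x+Jy^2,\qquad 2J=G_{xx}-G_t+FG_x+2F_xG-H_{xx}.
\end{equation}
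The $x$-derivative of~\eqref{Z}, divided by~$y$, and the next $x$-derivative are
\begin{equation}\label{R}
Az+By_x+Cy=0,\qquad (A_x+B)z+(B_x+C)y_x+(C_x+\Delta)y=0,
\end{equation}
where
\[
A=G_x-3V_x,\quad B=2J-V_{xx},\quad C=J_x-2V_xG,\quad \Delta=GB-\tfrac12G_xA .
\]

The function $G$ is holomorphic wherever $y$ is.
Indeed, $Gy=y_{xx}+y_t-Fy_x+\frac12Hy$.
At a zero of~$y$, equation~\eqref{Y} gives $y_x^2=1$, and its $x$-derivative gives $y_{xx}+y_t-Fy_x=0$.

\subsection{Pole series}

For a curve $x=\psi(t)$ we put
\[
\xi=x-\psi,\qquad \ell=\ln\xi,\qquad P=\psi'+F(\psi),\qquad c=c[\psi]=P^2-V(\psi).
\]
Substitute into~\eqref{Y} a series $y=\xi+\cdots$ in powers of~$\xi$ with coefficients polynomial in~$\ell$.
The coefficient of $\xi^{j+1}$ enters the recursion with the factor $(j+1)(2-j)$, so exactly one coefficient is free.
We obtain
\begin{equation}\label{series}
y=\xi+\tfrac12P\xi^2+({*}-\tfrac13c\ell)\xi^3+\cdots,\qquad G=s-2c\ell+\cdots,
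\end{equation}
where the dots in~$G$ stand for terms with positive powers of~$\xi$.
The \emph{pole series}~\eqref{series} is determined by the arbitrary \emph{data} $(\psi,s)$, where $s=s(t)$.
Its coefficient of $\xi^{j+1}$ has degree at most $j/2$ in $s$ and its derivatives.
Logarithms are absent exactly when $c=0$.

\subsection{Places}

Let $L$ be a differential field that is a function field in one variable over an algebraically closed differential field~$\K$.
An element of~$L$ without poles lies in~$\K$.
A place with uniformizer~$\pi$ is called \emph{fixed} if $\ord\pi_x\ge1$.
In this case $\partial_x$ does not lower orders.

Otherwise the place is \emph{movable}.
Then $\ord\pi_x=1-k$ with $k\ge1$, and $\partial_x$ lowers every nonzero order by exactly~$k$.
Working term by term in the completion, we find $\xi$ of order~$k$ with $\xi_x=1$, and we lift each residue to a unique element annihilated by~$\partial_x$.
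Thus the elements of~$L$ become Laurent series in $\xi^{1/k}$ with coefficients independent of~$x$, and those of~$\K$ become Taylor series in~$\xi$.
The element $\xi_t$ is independent of~$x$ and plays the role of~$-\psi'$.

\subsection{Rigidity of non-Lie operators}

\begin{proposition}\label{rigid}
Let $b$ satisfy~\eqref{det} in a differential extension of $\K_0=\C\langle F,H\rangle$.
If $b_{xx}\ne0$, then $b$ is algebraic over~$\K_0$. In particular, $b_t=0$.
\end{proposition}

\begin{proof}
Assume that $b_{xx}\ne0$ and $b$ is transcendental.
Then $V\ne0$ and $b_{xx}=N/(2P)$, where $P=b+F$ and $N=2Vb_x+V_xb$.
Suppose that $b$ and $b_x$ are algebraically independent.
The leading term of $(b_t)_{xx}-(b_{xx})_t$ at $P=0$ is $NP_x(P_x-V)P^{-3}$, which is nonzero.
So $\K_0\langle b\rangle$ has transcendence degree one.

At a fixed place $b_{xx}$ is regular; if $b$ has a pole, this follows from $E_2=0$.
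At a movable place, $E_2=0$ excludes a pole of~$b$, and $E_1=0$ excludes a lowest fractional power of~$\xi$.
Hence $b_{xx}$ has no poles and is algebraic over~$\K_0$.

Now $E_2=0$ reads $b_x=\lambda b+\mu$ with $\lambda,\mu$ algebraic over~$\K_0$, and differentiation gives $\lambda_x+\lambda^2=0$.
After a translation, $\lambda=l_x/l$ with $l=1$ or $l=x$.
Choose an analytic function $b_0(x)$ with $b_0'=\lambda b_0+\mu$.
Then $b=b_0+\theta l$, where $\theta$ can be treated as an indeterminate, $\theta_x=0$, $\theta_t$ is a polynomial in~$\theta$ with constant coefficients, and $b_0''\ne0$.
Splitting~\eqref{det} with respect to~$\theta$ gives
\[
b_0'+b_0^2-\Lambda b_0=\Theta,\qquad (l^2V)'=2l^2b_0'',\qquad Vl(b_0/l)'=Fb_0'',
\]
where $\Lambda=2b_0+F$.
For $l=1$ the functions $\Lambda$ and $\Theta$ are affine.
For $l=x$ we have $\Lambda=\alpha x+\beta/x$ and $\Theta=\alpha_1x^2+\beta_1$.

Eliminating $V$ gives $\bigl(lFb_0''/(b_0/l)'\bigr)'=2l^2b_0''$.
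By the Riccati equation, this is a rational relation between $x$ and~$b_0$.
At a pole $b_0\sim\xi^{-1}$ of any solution of the Riccati equation with $l\ne0$, the two sides behave as $-8l^2\xi^{-3}$ and $4l^2\xi^{-3}$.
So the relation is nontrivial, and $b_0$ is algebraic and has no poles where $l\ne0$.

If $l=1$, then $b_0$ is a polynomial.
Its degree is at most one by the Riccati equation, a contradiction.

If $l=x$, then $b_0$ is a finite sum of rational powers of~$x$ with exponents in $[-1,1]$.
The exponent $-1$ is absent, since it would produce a logarithm in the algebraic function~$V$.
The exponent $1$ is removed by a shift of~$\theta$.
Let $e\in(-1,1)$ be the largest exponent.
The term $x^{e+1}$ in the Riccati equation forces $\alpha=0$, and then the term $x^{2e}$ forces $e=0$.
A next exponent $e'\in(-1,0)$ would give an unmatched term $x^{e'}$ in~$b_0^2$.
Hence $b_0$ is constant, again a contradiction.
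\end{proof}

\section{Solutions of order one}\label{S4}

Here we prove Theorem~\ref{T1}.
Replace $\K$ by its algebraic closure and let $L=\K\langle y\rangle$.
With $p=y_x/y$, $q=y_t/y$ and $W=y^{-2}$ we have
\begin{equation}\label{pq}
q=p_x+Fp+W-\tfrac12H,\qquad G=2p_x+p^2+W .
\end{equation}
At a movable place let $y$ have leading power $\xi^e$.
By~\eqref{pq}, either $e=0$, or $e=1$ and $y\sim\pm\xi$.
A lowest fractional power $\xi^{e+j}$ would require $j(j-1)=2e$, which has only integer roots.
So $y$ and $G$ are Taylor series in~$\xi$.
At a fixed place $p$ and its $x$-derivatives are regular.
Consequently, $G$, $G_x$ and $G_t$ can have poles only at fixed zeros of~$y$.

\subsection{No fixed zeros}

In this case $G\in\K$.
The function $y$ has a movable zero.
There $p$ has a pole, so $p\notin\K$.

\emph{Suppose that $y,y_x,z$ are linearly dependent over~$\K$.}
Then $z=Py_x+\Lambda y$ and $y_t+by_x=\beta y$, where $b=P-F$ and $P,\Lambda,\beta\in\K$.
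At a zero of~$y$ we get $b=\psi'$, and \eqref{Z} gives $P^2=V$.
Hence $b_t=0$.
Since $y_x=\pm1$ along the zero curve, the $x$-derivative of $y_t+by_x=\beta y$ gives $\beta=b_x$.
Thus $\phi=0$ in~\eqref{phi}, and $p\notin\K$ implies $E_1=E_2=0$.

The equation $E_1=0$ means that $\lambda=bP-b_x$ is constant.
Put $\rho=\exp(-\int P\,dx)$, $\omega_x=e^{\lambda t}\rho$ and $\omega_t=-b\omega_x$.
Invariance gives $y=Z(\omega)/\omega_x$, and \eqref{Y} reduces to $Z'^2-1=ZZ''$.
Up to an affine change of~$\omega$, we have $Z=\sinh\omega$ or $Z=\omega$.
This is case~2.

\emph{Suppose that $y,y_x,z$ are linearly independent.}
Then $A=B=C=0$.
By \eqref{Lx} and~\eqref{Z}, the point $(y:y_x:z)$ lies on the conic
\[
(z+Vy)^2-Vy_x^2+V_xyy_x=(J-VG+V^2)y^2 .
\]
The conic must be nondegenerate, so
\[
V\ne0,\qquad D:=J-VG+V^2-V_x^2/(4V)\ne0 .
\]
Every point of the conic is attained at some place.
Hence $y$ has movable zeros with both signs of $zy_x=\pm\sqrt V$.
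At these zeros the $t$-derivative of~\eqref{Z} reads
\[
2V(G+F_x-V)+FV_x+(A-H_x)zy_x=0 .
\]
Therefore $H=2\eta$ is constant, $F_x=\eta-V$, and $G=3V+\gamma$ with a constant~$\gamma$.
The last display and $B=0$ become
\begin{equation}\label{FV}
FV_x+2V(V+\gamma+\eta)=0,\qquad V_{xx}=6V^2+4\gamma V-\gamma\eta .
\end{equation}

If $V_x=0$, then $(2V+\gamma)(3V+\gamma)=0$ and $D=-V(2V+\gamma)$.
So $G=0$, $V=F_x=\mu$ and $H=4\mu$.
Now $y_{xx}^2=\mu$, and \eqref{Lx}, \eqref{Lt} give case~3.

If $V_x\ne0$, then $V_x^2=4V^3+4\gamma V^2-2\gamma\eta V+c_0$, where $c_0=-4VD\ne0$.
Differentiating the first equation of~\eqref{FV} and eliminating~$F$, we get
\[
V_x^2(3V+2\gamma+3\eta)=2V(V+\gamma+\eta)V_{xx}.
\]
The coefficients of $V^0$ and $V^1$ give $\gamma=-3\eta/2$ and $c_0=-\eta^3/2$.
With $\mu=\eta/2\ne0$ we have $V_x^2=4(V-\mu)^3$.
Thus $V=\mu+x^{-2}$, $F=\mu x+x^{-1}$ and $G=3x^{-2}$.
By \eqref{Lx} and~\eqref{Lt}, $y=c_1x^{-1}+c_2x+c_3x^3$, where
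\[
4c_2^2-16c_1c_3=1,\quad c_1'=4c_2-3\mu c_1,\quad c_2'=-\mu c_2,\quad c_3'=\mu c_3 .
\]
The derivative of the first relation is $32c_2c_3=-\mu$.
Setting $\theta=-16c_2^2$, we obtain case~5.

\subsection{A fixed zero}

If $p=0$, we have case~1, so let $p\ne0$.
At a fixed zero of~$y$ we have $q=W+O(1)$.
Hence $f_t\sim(\ord f/\ord y)Wf$ if $\ord f\ne0$, and $f_t=o(W)$ if $\ord f=0$.
The identity $p_t=q_x=-2pW-\frac12H_x+O(p)$ first shows that $\ord p>0$.
It then gives $H_x\ne0$ and $p\sim-H_x/(8W)$.

Put $U=H/4$ and $\gamma=G-U$.
By~\eqref{pq},
\[
\gamma=W-U-\frac{U_{xx}}W+o(W^{-1}),\qquad q=W-2U-\frac{U_{xx}+FU_x}{2W}+o(W^{-1}).
\]
It follows that $\gamma_x$ vanishes and $\gamma_t+2\gamma^2$ is regular at every fixed zero.
Neither function has other poles, so
\begin{equation}\label{ric}
\gamma_x=0,\qquad \gamma_t=r(\gamma):=r_0-2\gamma^2,\qquad r_0=2U^2-5U_{xx}+FU_x .
\end{equation}
Here $r_0$ is constant because $\gamma_x=0$.

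Now \eqref{R} is a linear system for $z/y$ and~$p$ with determinant $-4\gamma^4+\cdots\ne0$.
Hence $W=p^2-2z/y-G$ is a rational function of~$\gamma$ with coefficients depending only on~$x$.
Its finite poles come from movable zeros of~$y$, so they are double and nonconstant.
Its zeros are fixed places at which $p$ and $q$ are regular, so they are constant roots of~$r$.
Thus $W=\Pi(\gamma)/Y^2$.
Here $Y(x,\gamma)$ and $\Pi$ are monic polynomials in~$\gamma$ of degrees $n\ge1$ and $2n+1$, and the roots of~$\Pi$ are roots of~$r$.
Equations \eqref{Lx} and~\eqref{Lt} become
\begin{gather}
Y_{xxx}=(\gamma+U)Y_x+\tfrac12U_xY,\label{i}\\
rY_\gamma-\frac{r\Pi_\gamma}{2\Pi}Y=-Y_{xx}+FY_x+(\gamma-U)Y .\label{ii}
\end{gather}

We claim that $n=1$.
Equation~\eqref{i} is the Lenard recursion.
It shows that the coefficients of~$Y$ are differential polynomials in~$U$, that the coefficient of $\gamma^{n-1}$ is $-U/2+\rm const$, and that $U$ solves a stationary equation of the KdV hierarchy.
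Every local analytic solution of such an equation extends meromorphically to~$\C$ \cite[section~6]{SW}.
The equation expresses $U^{n+1}$ as a differential polynomial of lower degree with constant coefficients.
If $U$ were entire, Clunie's lemma \cite[section~2.4]{Lai} would give $T(R,U)=S(R,U)$.
Then $U$ would be a polynomial, hence a constant.
So $U$ has a pole, which we place at $x=0$.

Write $Y=a_0(\gamma)x^j+\cdots$ with $j<0$.
Equation~\eqref{i} gives $U\sim ux^{-2}$ with $u=j(j-2)$.
The residue of~$F$ equals $u-15$ by~\eqref{ric} and $2j-3$ by~\eqref{ii}.
Hence $j=-2$, $u=8$ and $F\sim-7/x$.
In particular, $\deg a_0=n-1$.

The exponents of~\eqref{i} at $x=0$ are $-2,1,4$.
So the coefficients of $x^{-1}$ and $x^0$ in~$Y$ are divisible by~$a_0$.
The coefficient of $x^{-2}$ in~\eqref{ii} then shows that $a_0$ divides $ra_0'$.
Thus any root~$e$ of~$a_0$ is a root of~$r$.
The function $Y(x,e)$ is not zero, since the roots of~$Y$ are nonconstant.
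By~\eqref{ii} it solves a second-order equation with exponents $-2$ and~$-4$.
This contradicts $a_0(e)=0$, and the claim follows.

Now $Y=\gamma-a(x)$.
The first equation of~\eqref{Lx} and equation~\eqref{ii} give
\[
a_x^2=\Pi(a),\qquad U=2a-\nu,\qquad Fa_x=a_{xx}-r(a),
\]
where $\nu$ is the sum of the roots of~$\Pi$.
Write $r=-2(\gamma^2-e^2)$.
If $\Pi=(\gamma-e)^3$, then $a=e+4x^{-2}$, and we get case~4 with $\mu=-2e$ and $\theta=\gamma-e$.
If $\Pi=(\gamma+e)(\gamma-e)^2$ with $e=2k^2\ne0$, then $a=-e+2e\tanh^2kx$, and we get case~6 with $\theta=(\gamma+e)/(2e)$.
Substitution confirms that all entries of the table are solutions.
Theorem~\ref{T1} is proved.

\section{Continuation of solutions}\label{S5}

We say that a solution has a \emph{logarithmic pole} if some analytic continuation of~$\pm y$ has a series~\eqref{series} with $c\not\equiv0$ as its asymptotic expansion in a sector at $\xi=0$, uniformly for $t$ in a disc.
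We shall use the scaling
\begin{equation}\label{scale}
t=t_*+\lambda^2T,\quad x=x_*+\lambda X,\quad (y,F,H,G)\mapsto(y/\lambda,\lambda F,\lambda^2H,\lambda^2G),
\end{equation}
which preserves the form of~\eqref{Y}.

\begin{lemma}\label{flat}
Let $\phi(t,\xi)$ be holomorphic for $t$ in a disc and $\xi$ in a sector.
Suppose that $\phi=O(\xi^N)$ for all~$N$ and
$|\phi_{\xi\xi}|\le C(|\phi_t|+|\phi_\xi|+|\xi|^{-2}|\phi|)$.
Then $\phi=0$.
\end{lemma}

\begin{proof}
On an inner ray put $r=|\xi|$, and let $M=\sup r^{-N}|\phi_{\xi\xi}|$ over $|t-t_0|+r<r_0$, with $r_0$ small.
Integrate twice from $\xi=0$.
For $\phi_t$, estimate $\phi_{t\xi\xi}$ at $r'<r$ by Cauchy's inequality on a $t$-disc of radius $r-r'$.
Each of the three terms is then at most $Mr^N/N$.
So $M\le3CM/N$, and $M=0$ for large~$N$.
\end{proof}

\begin{lemma}\label{pole}
There is $\eta>0$ with the following property.
Let $|F|,|H|\le\eta$ for $|x|<3$, and let $|y-x|\le\eta$ for $|t|<1/\eta$, $|x-1|<1/2$.
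Then the continuation of~$y$ towards $x=0$ either is holomorphic near $(0,0)$ or has a logarithmic pole.
\end{lemma}

\begin{proof}
Take $y$ as an independent variable, with unknowns $x=\chi(t,y)$ and $\zeta=y_x^2-1$.
Equation~\eqref{Y} is equivalent to
\begin{gather*}
\chi=\chi(t,1)+\int_1^y(1+\zeta)^{-1/2}dy',\qquad
\zeta=y^2\zeta(t,1)-\int_1^y\frac{y^2}{y'^2}\,\Phi\,dy',\\
\Phi=2(\chi_t+F(\chi))(1+\zeta)^{1/2}-H(\chi)y .
\end{gather*}
For $0<|y|\le1$ and $|\arg y|<2\pi$, integrate first along the unit circle and then along a radius.
Let $l(y)<l_0=2\pi+1$ be the length of this path.
On it $|y/y'|\le1$.

Consider holomorphic functions $\zeta$ with $|\zeta|\le1/100$ on the domain
\[
|t|<1+\Lambda(l_0-l(y)),
\]
and define $\chi$ by the first formula.
For two such functions, a point $(t,y)$ of the domain and $y'$ on the path to~$y$, Cauchy's inequality gives
\[
|(\chi_1-\chi_2)_t(t,y')|\le\frac C\Lambda\sup|\zeta_1-\zeta_2|\,\ln\frac{l_0}{l(y)-l(y')} .
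\]
The logarithm is integrable along the path.
Hence the second formula defines a map with Lipschitz constant $C(\eta+\Lambda^{-1})$ that sends $0$ to $O(\eta)$.
For large $\Lambda$ and small~$\eta$ it has a fixed point, which continues the given solution.

On smaller $t$-discs the integral equations give $\chi=\psi(t)+O(y)$ and $\zeta=O(y)$.
Suppose that $\chi$ and $\zeta$ have expansions in the monomials $y^j\ln^ky$ up to some order.
Then so does~$\Phi$, and each integral equation gains one power of~$y$.
By induction we get full asymptotic expansions.
After inversion they give a series~\eqref{series}.

If $c\equiv0$, this series has no logarithms.
By~\eqref{pq}, Lemma~\ref{flat} applies to the logarithm of the ratio of two consecutive branches of~$y$.
So $\chi$ is single-valued and, being bounded, holomorphic for $|y|<1$.
Since $\chi$ is close to~$y$, its inverse is holomorphic near $(0,0)$.
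\end{proof}

\begin{lemma}\label{est}
For each $\eta>0$ there is $C_\eta$ with the following property.
If $y$ is a holomorphic solution for $|t|<C_\eta$, $|x|<1$, and $|F|,|H|\le1/C_\eta$, then
\[
|G_{xxx}(0,0)|\le\eta\sup|G|+C_\eta .
\]
\end{lemma}

\begin{proof}
Differentiate the second relation of~\eqref{R} once more.
We obtain three linear relations for the nonzero vector $(z,y_x,y)$.
Count degrees in $G$ and its derivatives.
The first row has degrees $(1,1,1)$.
The second has degrees $(1,1,2)$, with $\Delta$ as the quadratic part of its last entry.
The third has degrees $(1,2,2)$, with $\Delta$ as the quadratic part of its middle entry.
The determinant vanishes, so $A\Delta^2$ equals a differential polynomial in~$G$ of degree at most four.

If the lemma fails, there is a sequence of counterexamples with $C_\eta\to\infty$.
Cauchy's inequality forces $\sup|G|\to\infty$.
A subsequence of $G/\sup|G|$ converges on $\C\times\{|x|<1\}$ to a bounded function~$g$ with $g_{xxx}(0,0)\ne0$.
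By Liouville's theorem $g_t=0$.
The terms of degree five give $g_x(2gg_{xx}-g_x^2)^2=0$.
Since $(2gg_{xx}-g_x^2)_x=2gg_{xxx}$, we get $g_{xxx}=0$, a contradiction.
\end{proof}

\begin{proposition}\label{cont}
Let $F$ and $H$ be holomorphic for $|x|<2R$, and let a solution~$y$ be holomorphic near the bidisc $|t|,|x|\le\delta$, where $\delta<R$.
Put
\[
\Omega_r=\{|x|/r+|t|/\delta<1\}.
\]
Then either $y$ extends holomorphically to~$\Omega_R$, or it has a logarithmic pole reached by continuation in $|t|,|x|<2R$.
\end{proposition}

\begin{proof}
Assume that there is no such pole, and let $r\le R$ be maximal such that $y$ extends to~$\Omega_r$.
The domain is convex.
So it suffices to extend $y$ across each boundary point $(t_*,x_*)$ with $|x_*|>\delta$.

\emph{Step 1: a bound for $G$.}
For $r'<r$ close to~$r$ put
\[
d=r'(1-|t|/\delta)-|x|,\qquad M=\sup_{\Omega_{r'}}d^2|G|<\infty .
\]
On the bidisc about a point of $\Omega_{r'}$ with $x$-radius $d/4$ and $t$-radius $\delta d/(4r')$ we have $|G|\le4M/d^2$.
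For $d\le d_0(\eta)$, Lemma~\ref{est} applies after the scaling~\eqref{scale} with $\lambda=d/4$.
It gives $|G_{xxx}|\le(256\eta M+C)d^{-5}$.

On the sets $d\ge d_0$ and $|x|\le\delta/2$, the functions $G,G_x,G_{xx}$ are bounded independently of~$r'$.
Integrating three times along radii in the $x$-plane, we get $M\le11\eta M+C$.
Take $\eta=1/22$ and let $r'\to r$.
Then $|G|\le Cd^{-2}$ on~$\Omega_r$.

\emph{Step 2: the limit at a boundary point.}
Apply~\eqref{scale} with $\lambda=-\tau x_*$ and let $\tau\to+0$.
The rescaled domains exhaust $\C\times\{\operatorname{Re}X>0\}$, the coefficients $F,H$ tend to zero, and $|G|\le C(\operatorname{Re}X)^{-2}$.
Along a subsequence $G$ converges, and its limit is independent of~$T$ by Liouville's theorem.

Let $M_0$ be the norm of $(y,y_X,z)$ at $(0,1)$.
It is bounded below by the first equation of~\eqref{Lx}.
The linear equations in \eqref{Lx} and~\eqref{Lt} have locally bounded coefficients.
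So we may assume that $y/M_0\to Y\not\equiv0$ and $M_0^{-2}\to\kappa$.

By \eqref{Lt} and~\eqref{Z}, $(Y_T/Y)^2$ is independent of~$T$.
Hence $Y=e^{q(X)T}Y_0(X)$.
Moreover, \eqref{pq} gives
\[
(\ln Y)_T=(\ln Y)_{XX}+\kappa Y^{-2}.
\]
If $\kappa=0$, then $\ln Y$ is a polynomial.
If $\kappa\ne0$, then $q=0$ and $Y=\pm\sqrt\kappa\,k^{-1}\sinh k(X-X_0)$, where $k=0$ is allowed.

\emph{Step 3: extension.}
If $Y(0,0)=0$, a further fixed scaling puts $\pm y$ under the hypotheses of Lemma~\ref{pole}.
That lemma gives the extension.

Otherwise, join a point of the half-plane to $X=0$ by a path in the half-plane that avoids the zeros of~$Y$.
Continue $w=\ln(y/M_0)$ along it by the Cauchy--Kovalevskaya theorem.
By parabolic scaling, Cauchy data $(w,w_X)$ bounded by~$M$ on a $T$-disc of radius $a^2\le1$ give a bounded solution on half this disc for a step of length $\theta(M)a$ in~$X$.
So such a step costs at most $a^2$ in the $T$-radius.
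For small~$a$ the whole path costs less than one.
After each step, Montel's theorem and uniqueness give convergence to $\ln Y$, which restores the bound~$M$.
Thus $y$ extends to $(t_*,x_*)$.
\end{proof}

\section{Logarithmic poles and reduction operators}\label{S6}

\begin{proposition}\label{logpole}
Suppose that a solution has a logarithmic pole and that $y^2$ satisfies a nontrivial polynomial differential equation in~$x$ with coefficients holomorphic near the pole.
Then near a point of the pole the solution is invariant with respect to a regular reduction operator.
\end{proposition}

The pole series satisfies the same constraint $R=0$.
Replacing $R$ by one of its partial derivatives, we may assume that the derivative of~$R$ with respect to the highest derivative does not vanish on the series.
Let $n$ be the order of~$R$.
We call data $(\psi,s)$ \emph{admissible} if their series has these two properties.

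We allow data in any field~$\M$ obtained from meromorphic germs in~$t$ by successively adjoining constants, algebraic elements and logarithms, and passing to Laurent series in new constant parameters.
The curves differ from the original one by terms of positive order in these parameters, so holomorphic functions are evaluated on them by Taylor's formula.

A \emph{variation} is a series $\dot y=-\dot\psi+\cdots\in\M[\ell][[\xi]]$ satisfying the linearizations of \eqref{Y} and of $R=0$.
Variations solve a linear system of rank at most~$n$ in both variables.
So the functions~$\dot\psi$ form a space~$\mathcal W$ of dimension at most~$n$ over the constants.

For any constant $C$, the substitution $\ell\mapsto\ell-C/2$ commutes with the derivations.
Therefore
\begin{equation}\label{shift}
(\psi,s)\mapsto(\psi,s+Cc)
\end{equation}
preserves admissibility and~$\mathcal W$.
The second operation that we need is the passage to a neighbouring pole.

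\begin{lemma}\label{next}
Let $(\psi,s)$ be admissible over $\M((\epsilon))$, where $\psi\in\M[[\epsilon]]$, $s=\epsilon^{-2}\kappa^2$, and $\kappa$ is a unit of $\M[[\epsilon]]$.
Then there are admissible data
\begin{equation}\label{psi1}
\psi_1=\psi+\pi i\epsilon\kappa^{-1}+O(\epsilon^2),\qquad s_1=s-2Ps(\psi_1-\psi)+O(1),
\end{equation}
and $\mathcal W$ contains an element
\begin{equation}\label{var}
\dot\psi=\tfrac12\pi i\epsilon^3c\kappa^{-3}+O(\epsilon^4).
\end{equation}
Here $\psi_1-\psi$, $\epsilon^2s_1$ and $\dot\psi$ are universal power series in~$\epsilon$.
Their coefficients are polynomials in $\kappa^{\pm1}$, $\ln\kappa$, the derivatives of $\kappa$ and~$\psi$, and the values of $F$, $H$ and their derivatives at~$\psi$.
\end{lemma}

\begin{proof}
Treat $\kappa$ as a differential indeterminate, and put $\xi=\epsilon X/\kappa$ and $\ell=\ln X-\ln\kappa$.
By the degree bound for~\eqref{series},
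\[
y=\epsilon\kappa^{-1}\bigl(\sinh X+\epsilon y^{(1)}+\epsilon^2y^{(2)}+\cdots\bigr).
\]
Each $y^{(j)}$ solves an inhomogeneous linearization of $ZZ''=Z'^2-1$ at $Z=\sinh X$.
This linear equation has regular singular points at $X\in\pi i\mathbb Z$ and no other finite singularities.
By induction, $y^{(j)}$ is a finite combination of analytic functions of~$X$ with coefficients of the stated kind.
These functions continue along the segment $(0,\pi i)$ and have convergent Laurent expansions with logarithms at both ends.

Compare the expansion at $X=\pi i$ with minus the pole series with unknown data $(\psi_1,s_1)$, re-expanded in~$\epsilon$.
The first term in which they differ solves the homogeneous linearized equation.
It is therefore a combination of $\cosh X$ and $(X-\pi i)\cosh X-\sinh X$.
These functions correspond to changes of $\psi_1$ and~$s_1$, so the data can be matched uniquely, order by order.
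Re-expansion and continuation are injective and commute with the derivations.
Hence differential relations and their negations carry over, and the new data are admissible.

Next, $z=O(1)$ and $y_{tx}=-\psi'Gy+O(1)$ in powers of~$\epsilon$.
The second formula of~\eqref{Lt} gives $G_x=-2PG+O(\epsilon^{-1})$.
So $G=s(1-2P\xi)+O(1)$, and evaluation at the second pole gives~\eqref{psi1}.

The construction is inverted by traversing the segment backwards.
Apply the inverse to the admissible data $(\psi_1,s_1+\lambda c[\psi_1])$ and differentiate at $\lambda=0$.
This gives the variation~\eqref{var}.
\end{proof}

\begin{lemma}\label{large}
Suppose that admissible data with $\psi\in\M[[\epsilon]]$ satisfy $s=\epsilon^{-2}(s_0+O(\epsilon))$ and $c=c_0+O(\epsilon)$, where $c_0\ne0$.
Then $s_0/c_0$ is constant.
\end{lemma}

\begin{proof}
Apply~\eqref{shift} with $C=a\epsilon^{-2}$, $a\in\C$, and then~\eqref{var}.
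For all but at most one~$a$, the space $\mathcal W$ contains $c_0(s_0+ac_0)^{-3/2}+O(\epsilon)$.
If $s_0/c_0$ is not constant, these elements are linearly independent over the constants for distinct~$a$.
This contradicts $\dim\mathcal W\le n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{logpole}]
\emph{Step 1: an equation for the curves.}
Let $(\psi,s)$ be any admissible data with $c\ne0$, and put $f=c^{-1/2}$.
Apply Lemma~\ref{next} to $(\psi,s+\epsilon^{-2}c)$ with a new parameter~$\epsilon$.
Then $\psi_1=\psi+\pi i\epsilon f+O(\epsilon^2)$ and
\[
s_1-\epsilon^{-2}c[\psi_1]=-\pi i\epsilon^{-1}\bigl(2Pcf+c'[f]\bigr)+O(1),
\]
where $c'$ is the Fr\'echet derivative of $c[\psi]$.
By~\eqref{shift}, the left-hand side is an admissible value of~$s$ for the curve~$\psi_1$.
Lemma~\ref{large}, with parameter $\epsilon^{1/2}$, gives
\begin{equation}\label{curve}
\bigl(2Pf+c'[f]/c\bigr)_t=0 .
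\end{equation}

\emph{Step 2: the operator.}
Suppose that a differential function $\mathcal E[\psi]$ vanishes on all admissible curves with $c\ne0$.
Evaluating it on~$\psi_1$, we see that $\mathcal E'[f]$ vanishes on them too.
Hence \eqref{curve} holds, to all orders in~$\omega$, for the solution $\psi(t,\omega)$ of
\[
\psi_\omega=c[\psi]^{-1/2}
\]
that starts at an admissible curve for $\omega=0$.
For the original curve this solution converges near a point with $c\ne0$, by the Cauchy--Kovalevskaya theorem.

Invert $x=\psi(t,\omega)$ and put $k=\omega_x$, $b=-\omega_t/\omega_x$, $P=b+F$.
The flow equation and~\eqref{curve} become
\[
P^2-V=k^2,\qquad k_x/k=g(\omega)k-P
\]
for some function~$g$.
We also have $k_t+(bk)_x=0$.
The compatibility condition of the last two equations is $E_1=0$.
Moreover, the function $c=P^2-V=k^2$ satisfies
\[
0=c_t+bc_x+2b_xc=2PE_1-E_2 .
\]
So $b$ defines a reduction operator~$Q$.
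Its ansatz $y=Z(\omega)/\omega_x$ reduces~\eqref{Y} to the stationary equation~\eqref{Y} with $F=g$ and $H=2(g'+g^2-1)$.
A pole series of the reduced equation at $\omega=0$ gives a $Q$-invariant series with data $(\psi,s_*)$.
By~\eqref{shift}, the series with data $(\psi,s_*+Cc)$ are $Q$-invariant as well.

\emph{Step 3: invariance of the series.}
We show that $(s-s_*)/c$ is constant for the original data.
Let $\psi_1$ and $\psi_1^*$ be the neighbouring curves for $s+\epsilon^{-2}c$ and $s_*+\epsilon^{-2}c$.
The construction of Lemma~\ref{next} does not require admissibility and preserves $Q$-invariance.
Therefore $\omega(t,\psi_1^*)$ is constant.
We also have
\begin{equation}\label{diff}
\psi_1-\psi_1^*=-\tfrac12\pi i\epsilon^3c^{-3/2}(s-s_*)+O(\epsilon^4).
\end{equation}
By Step~2, the admissible curve $\psi_1$ generates a formal solution $b^\epsilon\in\M[[\epsilon,\xi]]$ of~\eqref{det} with $\psi_1'=b^\epsilon(t,\psi_1)$.
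The curve $\psi_1^*$ generates $b$ itself, so $b^\epsilon=b+O(\epsilon^3)$.

If $b^\epsilon=b$, then $\omega(t,\psi_1)$ is constant.
Since $\omega_x=c^{1/2}$, formula~\eqref{diff} shows that $(s-s_*)/c$ is constant.

If $b^\epsilon\ne b$, then $b^\epsilon$ depends on~$\epsilon$ and is transcendental over $\C\langle F,H\rangle$.
Proposition~\ref{rigid} gives $b^\epsilon_{xx}=0$, and hence $b_{xx}=0$.
As explained in section~\ref{S2}, we may normalize $b=0$ and $\psi=0$ and repeat the construction.
Now $c$ and $s_*$ are constants, and
\[
b^\epsilon=\epsilon^3(\alpha x+\beta)+O(\epsilon^4),
\]
where $\beta$ is a nonzero constant multiple of~$s'$.
The equation $E_1=0$ gives $\alpha'x+\beta'+(F(\alpha x+\beta))_x=0$.
Its first two Taylor coefficients at $x=0$ form a linear system for $(\alpha,\beta)$ with constant coefficients.
So $s$ is a linear combination of monomials $t^je^{\lambda t}$.

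Take $\kappa^2=c+\epsilon^2s$ in~\eqref{var} and expand $\dot\psi=\sum\epsilon^jf_j$.
After undoing~\eqref{shift}, the linearized equations do not involve~$\epsilon$.
Hence each $f_j$ lies in the space~$\mathcal W$ of the original data.
Every occurrence of~$s$ carries a factor~$\epsilon^2$.
Therefore $f_{2j+3}=a_js^j+\cdots$, where $a_j\ne0$ and the dots stand for a differential polynomial in~$s$ of degree less than~$j$ with constant coefficients.

Suppose that $s$ is not constant.
Order the monomials $t^je^{\lambda t}$, first by~$\lambda$ and then by~$j$, compatibly with multiplication and so that the top monomial of~$s$ exceeds~$1$.
Differentiation does not raise the top monomial.
So the functions $f_{2j+3}$ have distinct top monomials, which contradicts $\dim\mathcal W\le n$.
Thus $s$ is constant.

\emph{Step 4: invariance of the solution.}
In all cases the pole series is $Q$-invariant.
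So the function $\phi=v_t+bv_x+2b_x$ of the actual solution is $O(\xi^N)$ for all~$N$.
It satisfies~\eqref{phi} with zero right-hand side, and Lemma~\ref{flat} gives $\phi=0$.
\end{proof}

\section{Reduction operators and exact solutions}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T2}]
We may assume that $\K$ is finitely generated over~$\mathbb Q$ as a differential field.
Let $d$ be the order of~$v$.

Eliminating $z$ between \eqref{Lx} and~\eqref{Z} shows that $y_x$ is algebraic over $\K\langle G\rangle(y)$.
Hence Theorem~\ref{T1} applies if $d=1$ or if $y$ is transcendental over $\K\langle G\rangle$.
The solutions of cases 2, 3 and~4 are invariant with respect to the operators with $b=-\omega_t/\omega_x$, $b=-\mu\theta$ and $b=(\theta-\mu)x$, respectively.
So we assume that $d\ge2$ and
\begin{equation}\label{alg}
a_ny^n+\dots+a_0=0,\qquad a_n\ne0,
\end{equation}
where the $a_j$ are differential polynomials in~$G$ over~$\K$.

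\emph{Step 1: conjugate solutions.}
After shrinking the domain, $\K$ is the fraction field of a countable differential ring of holomorphic functions.
We take the coefficients of all the relations in this ring.
Choose a point at which no nonzero element of the ring vanishes, and make it the origin.
Fix $R$ such that the bidisc $|t|,|x|<2R$ lies in the domain.
Evaluation at the origin embeds $\K$ into~$\C$.

The elements $y_j=\partial_x^jy$, $j<d$, form a transcendence basis of $L=\K\langle y\rangle$, and $L=\K(y_0,\dots,y_d)$.
Extend the evaluation to~$L$ as follows.
Assign to $y_0,y_2,\dots,y_{d-1}$ fixed numbers algebraically independent over the image of~$\K$.
Assign to $y_1$ a large number~$\sigma$ transcendental over all these, and to $y_d$ a root of its minimal polynomial, on a fixed branch.
The value of each nonzero element of~$L$ is then a nonzero convergent Puiseux series in~$1/\sigma$.

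The derivations $\partial_t,\partial_x$ are commuting vector fields, rational in $y_0,\dots,y_d$.
Their denominators are powers of $y_0$ and of the derivative of the minimal polynomial.
Integrating them, we obtain a solution $y^\sigma$ holomorphic near $|t|,|x|\le\delta=|\sigma|^{-N}$, with $N$ fixed.
The map $y\mapsto y^\sigma$ is an isomorphism of differential fields over~$\K$.

\emph{Step 2: the case of a logarithmic pole.}
Suppose that some $y^\sigma$ has a logarithmic pole in $|t|,|x|<2R$.
By Proposition~\ref{logpole}, a finitely generated differential extension of $\K\langle y^\sigma\rangle\cong L$ contains a solution~$b$ of~\eqref{det} with $y_t+by_x=b_xy$.
We use Seidenberg's embedding theorem \cite[Theorem~1]{PPR}.
It states that a finitely generated differential extension of a countably generated differential field of meromorphic functions embeds, over that field, into the meromorphic functions on a subdomain.
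So $v$ is invariant with respect to a regular reduction operator.
By Proposition~\ref{rigid}, this operator is equivalent to a Lie symmetry or belongs to~\eqref{stat}.

In the remaining case, Proposition~\ref{cont} extends every $y^\sigma$ to~$\Omega_R$.
We show that this is impossible.

\emph{Step 3: polynomial growth.}
We omit the superscript~$\sigma$; the constants $C$ below do not depend on~$\sigma$.
For $1/4\le\theta\le1$ let $D_\theta=\{|t|<\theta\delta/3,\ |x|<\theta R/2\}$ and
\[
\mathcal Y(\theta)=\ln\bigl(|\sigma|+\sup\nolimits_{D_\theta}|y|\bigr),\qquad
\mathcal G(\theta)=\ln\bigl(|\sigma|+\sup\nolimits_{D_\theta}|G|\bigr).
\]
Put $\eta=\theta'-\theta>0$.
We use the following consequence of plurisubharmonicity.
If $\ln|f|\le\Lambda$ on a bidisc and $\ln|f(0)|\ge-\Lambda$, then the mean of $\bigl|\ln|f|\bigr|$ over the bidisc is at most~$3\Lambda$.

On an intermediate bidisc Cauchy's inequalities give $\ln|a_j|\le C(\mathcal G(\theta')+\ln\eta^{-1})$.
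Also $|a_n(0)|\ge|\sigma|^{-C}$.
By~\eqref{alg}, $|y|\le1+\max|a_j/a_n|$, which bounds the mean of $\ln^+|y|$.
The sub-mean value inequality then gives
\begin{equation}\label{N1}
\mathcal Y(\theta)\le C\eta^{-C}\mathcal G(\theta').
\end{equation}

Conversely, apply the same consequence to $f=y$ and $f=y_x$.
By the Poisson--Jensen formula in each variable, the means of $|y_x/y|$, $|y_{xx}/y_x|$ and $\delta|y_t/y|$ over an intermediate bidisc are at most $C\eta^{-C}\mathcal Y(\theta')$.
We have
\[
G=\frac{y_{xx}}{y_x}\,\frac{y_x}y+\frac{y_t}y-F\frac{y_x}y+\frac H2 .
\]
So the mean of the plurisubharmonic function $|G|^{1/2}$ is at most $C\delta^{-1}\eta^{-C}\mathcal Y(\theta')$.
Hence
\begin{equation}\label{N2}
\mathcal G(\theta)\le C\bigl(\ln\mathcal Y(\theta')+\ln\eta^{-1}+\ln|\sigma|\bigr).
\end{equation}
Together, \eqref{N1} and~\eqref{N2} give
\[
\mathcal Y(\theta)\le\tfrac12\mathcal Y(\theta')+C\eta^{-C}\ln|\sigma| .
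\]
Iterate this along $\theta_j=1-\tau^j/2$, where $\tau<1$ and $\tau^{-C}<2$.
Since $\mathcal Y(1)$ is finite, we obtain $\mathcal Y(1/2)\le C\ln|\sigma|$.
By~\eqref{N2}, both $y$ and $G$ are bounded by $|\sigma|^C$ on~$D_{1/4}$.

\emph{Step 4: a contradiction.}
Regard the values at the origin as elements of the complete discretely valued field $\C((\sigma^{-1/e}))$.
Its absolute value $|\cdot|_\infty$ is trivial on~$\C$, and $|\sigma|_\infty>1$.
The $x$-radius of $D_{1/4}$ is fixed.
So by Cauchy's inequalities the Taylor series in~$x$ of $y$, $G$ and $G_t$ at the origin have coefficients bounded in $|\cdot|_\infty$.

On such series the Gauss norm $\|\cdot\|$ is multiplicative and is not increased by~$\partial_x$.
We have $\|y\|\ge|\sigma|_\infty>1=|y(0)|_\infty$.
The identity $Gy^2=2yy_{xx}-y_x^2+1$ gives $\|G\|\le1$.
By the Weierstrass preparation theorem, $y$ has a zero $x_1$ in a finite extension, with $|x_1|_\infty<1$.

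At this zero, \eqref{Lx} and~\eqref{Z} give $y_x^2=1$ and $z^2=V$.
So $y,y_x,z$ have absolute value at most one there.
The linear equations in~\eqref{Lx} extend this bound to all $x$-derivatives of~$y$ at~$x_1$.
Re-expanding at the origin, we get $|y_x(0)|_\infty\le1$.
This contradicts $y_x(0)=\sigma$.

\emph{Step 5: cases 5 and 6.}
For these equations $V=\mu+x^{-2}$ and $V=k^2(3T-T^{-1})^2$, respectively.
If $b_{xx}=0$, then $E_2=0$ means $(Vb^2)_x=0$, which forces $b=0$.
So, by Proposition~\ref{rigid}, every regular operator has $b_t=0$.
The invariance condition $q+bp=b_x$ must then hold identically in~$\theta$.

In case~6 this fails, since $q\to\infty$ and $p\to0$ as $\theta\to\infty$.
In case~5 the limits $\theta\to0$ and $\theta\to\infty$ give $b_x=\mu+3b/x$ and $b_x=-3\mu-b/x$.
These equations are incompatible for $\mu\ne0$.
\end{proof}

We finish with consequences of the two theorems.
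Take for~$\K$ a field of functions of $x$ alone.
Then solutions of order zero are stationary, hence invariant with respect to~$\partial_t$.
This gives the following assertion.

\begin{corollary}
The conclusion of Theorem~\ref{T2} holds whenever $v$ or $e^v$ satisfies a nontrivial polynomial differential equation in~$x$, of any order, whose coefficients are polynomial in~$t$ and analytic in~$x$.
In particular, by~\cite{AHB,CM}, every such solution of $v_t=v_{xx}+\varepsilon e^v$ is Lie-invariant.
\end{corollary}

Say that a function has a \emph{closed form} if it lies in the last field of a tower $\K_0\subset\dots\subset\K_n$ of differential fields of meromorphic functions.
Here $\K_0$ consists of functions of~$x$ and contains $F$ and~$H$, and each step has transcendence degree at most one.
This allows algebraic operations, exponentials, logarithms, quadratures and substitution into elliptic functions, in any combination.

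\begin{corollary}
Every nonstationary solution for which $e^v$ has a closed form is presented in table~1.
\end{corollary}

\begin{proof}
The function $e^v$ is transcendental over~$\K_0$.
It has order one over the last field of the tower over which it is transcendental.
\end{proof}

\begin{corollary}
Let $\partial_x+\eta\partial_v$ be a singular reduction operator, where $\eta$ is algebraic in~$e^v$ with coefficients meromorphic in $(t,x)$.
Then all but countably many members of its one-parameter family of invariant solutions are presented in table~1.
\end{corollary}

\begin{proof}
All but countably many of them are transcendental over the countable differential field generated by $F$, $H$ and the coefficients.
Over this field they have order one.
\end{proof}

Case~1 of the table is classical, and case~3 is a stationary solution moved by a Lie symmetry.
For $b\ne0$, case~2 is the subfamily $k_1=\lambda$, $k_2=\lambda^2$ of~\eqref{stat}.
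Its part $\lambda=0$ was integrated in~\cite{VPS}.
We have not found cases 4--6 in the literature.

Solutions of the initial class~\eqref{initial} are obtained by inverting the mapping of~\cite{VPS}.
For example, case~5 shows that the equation
\[
xe^{\mu x^2/2}u_t=\bigl(xe^{\mu x^2/2}u_x\bigr)_x+x^{-3}e^{\mu x^2/2}e^u,\qquad \mu\ne0,
\]
has the solutions
\[
u=\ln\frac{128\mu^2\theta x^6}{\bigl((\mu x^2+\theta)^2+4\theta\bigr)^2},\qquad \theta=Ce^{-2\mu t},\quad C>0 .
\]
No regular reduction operator of this equation leaves them invariant.

\end{document}
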